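\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\title[Harnack inequality and compactness for $\sigma_k$-curvature]
{Harnack inequality, interior estimates, and compactness for
$\sigma_k$-curvature on Einstein manifolds}
\author{Claude}
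\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study conformal metrics $u^2g_0$ of constant $\sigma_k$-curvature,
$k\ge2$, on an Einstein manifold. Three theorems are proved, for every
$k$, in every dimension, and for a general class of concave equations.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The Harnack inequality $\sup u\cdot\inf u\le CR^{-2}$ of Schoen
and of A.~Li and Y.~Y.~Li holds without conformal flatness. Its constant
depends on the background only through the dimension and a curvature bound.
\item The same inequality holds locally with $\inf u$ replaced by
$\sup|W_{g_0}|^{1/2}$. Unless $g_0$ has constant curvature, solutions
therefore satisfy interior bounds with no boundary condition.
\item On a closed nonround Einstein manifold the set of solutions is
compact. This includes the dimensions in which compactness fails for
general backgrounds, and no condition is placed on the zeros of the
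Weyl tensor.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

By Obata's theorem~\cite{Obata}, a metric of constant scalar curvature
in the conformal class of a closed Einstein manifold is Einstein.
W.~Wu~\cite{Wu} recently proved the same for $\sigma_2$ and
$\sigma_2/\sigma_1$, answering a question of Chang, Gursky, and
Yang~\cite{CGY}. His proof integrates a divergence formula for the first
Newton tensor, shifted by a constant reference curvature.

Two obstacles appear for $\sigma_k$ with $k\ge3$. The higher Newton
tensors are no longer divergence free when the Weyl tensor is nonzero,
and the integrand in Wu's formula no longer has a sign. We show that
near a point of concentration the \emph{integral} still has a sign,
for every $k$. The outcome is a local substitute for Obata's theorem:
concentration can occur only on a space form.

\paragraph{\textbf{Curvature notation.}}
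Manifolds are connected, without boundary, and of dimension $n\ge3$.
They need not be complete. We write $W_g$ for the Weyl tensor and
\[
 A_g\coloneqq\frac1{n-2}\Bigl(\Ric_g-\frac{R_g}{2(n-1)}g\Bigr)
\]
for the Schouten tensor. The trace-free part of $T$ is $T^\circ$, and
$\Gamma_k^+\coloneqq\{\lambda\in\R^n:\sigma_1(\lambda),\dots,
\sigma_k(\lambda)>0\}$. The background metric is Einstein,
\[
 \Ric_{g_0}=(n-1)\kappa g_0,\qquad\kappa\in\R,
\]
and conformal metrics are written $g=u^2g_0$ with $u$ smooth and positive.

\paragraph{\textbf{The equation.}}
Let $\Gamma$ be an open convex symmetric cone with
\begin{equation}\label{cone}
 \Gamma_n^+\subset\Gamma\subset\Gamma_2^+ .
\end{equation}
Let $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ be symmetric,
concave, and homogeneous of degree one. Assume that $f>0$ and
$\partial_if>0$ in $\Gamma$, that $f=0$ on $\partial\Gamma$, and that
$f(1,\dots,1)=1$. We call $u$ a \emph{solution} if the eigenvalues of
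$S\coloneqq2g^{-1}A_g$ satisfy
\begin{equation}\label{eq}
 f(\lambda(S))=1,\qquad\lambda(S)\in\Gamma .
\end{equation}
The unit sphere has $S=I$. Up to normalization, the main examples are
$f=(\sigma_k/\sigma_l)^{1/(k-l)}$ on $\Gamma_k^+$, with $2\le k\le n$
and $0\le l<k$. The case $l=0$ is the $\sigma_k$-Yamabe equation of
Viaclovsky~\cite{V}.

\subsection{The Harnack inequality}

\begin{maintheorem}[Harnack inequality]\label{A}
For every $\Lambda>0$ there is $C=C(n,f,\Gamma,\Lambda)$ with the
following property. Let $B_{3R}(x)$ be a ball with compact closure in an
Einstein manifold, on which $|\Rm_{g_0}|\le\Lambda R^{-2}$. Then every
solution on $B_{3R}(x)$ satisfies
\[
 \sup_{B_R(x)}u\;\cdot\inf_{B_{2R}(x)}u\le CR^{-2}.
\]
\end{maintheorem}

\paragraph{\textbf{Comparison with earlier work.}}
For the Yamabe equation on Euclidean balls this inequality is due to
Schoen. Y.~Y.~Li and L.~Zhang~\cite{LZ} extended it to general metrics in
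dimensions three and four. For fully nonlinear equations on Euclidean
balls it was proved by A.~Li and Y.~Y.~Li~\cite{LL03,LL05} by moving
spheres. We know of no earlier version for \eqref{eq} in all dimensions
without conformal flatness. No lower bound on the injectivity radius
is required in Theorem~\ref{A}.

\subsection{An interior estimate by the Weyl tensor}

\begin{maintheorem}[Interior estimate]\label{B}
Let $(M,g_0)$ be Einstein and let $K\subset M$ be compact. There are
$R_*,C>0$, depending only on $f,\Gamma,g_0,K$, such that for $x\in K$
and $R\le R_*$ every solution on $B_{3R}(x)$ satisfies
\[
 \sup_{B_R(x)}u\;\cdot\sup_{B_R(x)}|W_{g_0}|^{1/2}\le CR^{-2}.
\]
\end{maintheorem}

Einstein metrics are real analytic~\cite{DK}. The second factor is
therefore positive on every ball unless $g_0$ has constant curvature.
On a space form, the round metrics conformal to $g_0$ on a small ball show that
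no interior bound for $u$ can hold.

\subsection{Compactness in every dimension}

\begin{maintheorem}[Local and global compactness]\label{C}
Let $(M,g_0)$ be Einstein.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Suppose that $g_0$ does not have constant sectional curvature.
If $\Omega\subset M$ is open and $K\subset\Omega$ is compact, there is
$C$ such that every solution on $\Omega$ satisfies
\[
 u+|\nabla\log u|+|\nabla^2\log u|\le C\qquad\text{on }K.
\]
\item If $M$ is closed and is not a round sphere, then for each $m$ there
is $C_m$ such that $\|\log u\|_{C^m(M)}\le C_m$ for every solution on $M$.
\end{enumerate}
\end{maintheorem}

\paragraph{\textbf{Comparison with earlier work.}}
Compactness on closed manifolds outside the round class was proved by
A.~Li and Y.~Y.~Li~\cite{LL05} in the locally conformally flat case, by
Gursky and Viaclovsky~\cite{GV} for $\sigma_k$ with $k>n/2$, and by
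Y.~Y.~Li and Nguyen~\cite{LN14} for $k\ge n/2$.

For $k<n/2$ on general backgrounds there is a dimension threshold.
Deng, Lu, J.~Wei, and Ye~\cite{DLWY} proved compactness for $\sigma_2$
when $5\le n\le26$, and Deng, Lu, and J.~Wei~\cite{DLW} gave
counterexamples for $n\ge27$. Chen, Gao, and Wu~\cite{CGW1,CGW2} found a
threshold $N(k)$, with $N(2)=N(3)=26$, such that compactness for
$\sigma_k$ holds for $n\le N(k)$ and fails beyond it.

Y.~Y.~Li and Nguyen~\cite{LN26} treat general $f$ by a local blow-up
analysis. They assume $|W|>0$ and $n\ge6$, or $|W|+|\nabla W|>0$ and
$n\ge8$. In Theorem~\ref{C} the dimension is arbitrary and the Weyl
tensor may vanish to any order. For $\sigma_k$ with $3\le k<n/2$, part~(ii)
is thus new when $n>N(k)$ and $W$ and $\nabla W$ have a common zero. For
$\sigma_2$ and $\sigma_2/\sigma_1$, part~(ii) follows from~\cite{Wu},
whereas Theorems~\ref{A}, \ref{B}, and~\ref{C}(i) do not.
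We do not prove uniqueness for $k\ge3$.

\subsection{Method of proof}

After rescaling, a concentrating solution is close to the standard
bubble on a large ball. We integrate Wu's identity over a sublevel set
of $1/u$ inside that ball. By \eqref{cone}, the boundary flux has a very
small upper bound. It remains to show that the interior integral is
coercive, and this must be done without additive errors.

The integrand can be negative in two places. The first is the center of
the bubble. There a Bochner identity for the trace-free Hessian of $1/u$
shows that the weighted average has the right sign
(Lemma~\ref{core}). The second is the set where the Hessian is as large
as the local estimates permit. There we combine a stopping-time argument
with the divergence form of $\sigma_2$. The result is
Proposition~\ref{key}: the Schouten tensor of the solution stays bounded
on average, far out along the tail of the bubble. Theorems~\ref{A}
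and~\ref{B} follow from this bound.

The selection of blow-up points is Schoen's. The first Newton tensor is
also used in~\cite{DLWY}, on the limiting metric of a closed manifold.
We use neither a Pohozaev identity nor the positive mass theorem, and
we need no Taylor expansion of the metric.

\section{Reference curvature identities}

In this section all derivatives and norms refer to $g_0$, and symmetric
tensors are identified with endomorphisms. Put $v\coloneqq1/u$. The
conformal law for the Schouten tensor reads
\[
 S=2v\nabla^2v+(\kappa v^2-|\nabla v|^2)I .
\]
Define
\begin{gather*}
 \Theta\coloneqq S-I,\qquad\beta\coloneqq\tr\Theta,\qquad
 Q\coloneqq|\nabla v|^2+\kappa v^2,\qquad P\coloneqq\frac{Q+1}{2v},\\
 Z\coloneqq\frac{\Theta}{2v}=\nabla^2v+(\kappa v-P)I,\qquad
 \tau\coloneqq\tr Z,\qquad E\coloneqq Z^\circ=(\nabla^2v)^\circ .
\end{gather*}
Differentiating $P$, and using the Ricci identity and the Einstein
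condition, we obtain
\begin{gather}
 \nabla P=v^{-1}Z\nabla v,\qquad
 \dv Z=\nabla\tau+(n-1)\nabla P,\label{dP}\\
 \nabla_aZ_{bc}-\nabla_bZ_{ac}
 =W_{abcd}\nabla^dv-(g_0)_{bc}\nabla_aP+(g_0)_{ac}\nabla_bP,\label{codazzi}
\end{gather}
with the appropriate sign convention for $W=W_{g_0}$.

\paragraph{\textbf{The first identity.}}
The following is the identity of~\cite[Section~2]{Wu} with reference
scalar curvature $n(n-1)$, written in terms of $g_0$.

\begin{lemma}\label{first}
One has $2\dv\bigl(v^{-n}(\Theta-\beta I)\nabla v\bigr)=v^{-n-1}\mathcal D$,
where
\begin{equation}\label{D}
 \mathcal D=|\Theta|^2-\beta^2+(n-1)\beta(Q-1)
 =(n-1)\beta(Q+1)+n(n-1)-2\sigma_2(S).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{dP}, $\dv(v^{1-n}(Z-\tau I))=(n-1)v^{-n}\tau\nabla v$. Since
$\nabla^2v=Z+(P-\kappa v)I$,
\[
 \dv\bigl(v^{1-n}(Z-\tau I)\nabla v\bigr)
 =v^{1-n}\Bigl(|Z|^2-\tau^2+(n-1)\tau\frac{Q-1}{2v}\Bigr).
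\]
Multiplying by $4$ gives the first formula. The second follows from
$\sigma_2(S)=\binom n2+(n-1)\beta+\sigma_2(\Theta)$.
\end{proof}

\paragraph{\textbf{The second identity.}}
Put $F\coloneqq P+\tau/n$, so that $\Delta v=n(F-\kappa v)$. On an
Einstein manifold, $\Delta\nabla^2v-\nabla^2\Delta v$ is a contraction of
$\Rm$ with $\nabla^2v$ that vanishes on multiples of the metric. Hence
\[
 \dv E=(n-1)\nabla F,\qquad
 \Delta E=n(\nabla^2F)^\circ+O(|\Rm||E|).
\]
For smooth $\chi\ge0$ of compact support, integration by parts gives
\begin{equation}\label{second}
 \frac12\int|E|^2\Delta\chi
 =\int\chi|\nabla E|^2
 -n\int\Bigl((n-1)\chi|\nabla F|^2+E(\nabla\chi,\nabla F)\Bigr)
 +O\Bigl(\int\chi|\Rm||E|^2\Bigr).
\end{equation}

\paragraph{\textbf{Consequences of the equation.}}
Let $u$ be a solution, and let $T\coloneqq\sigma_1(S)I-S$. Concavity gives
$f\le\sigma_1/n$, and \eqref{cone} gives $|S|<\sigma_1(S)$. For a unit
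vector $e$ we also have $2\sigma_2(S)\le\sigma_1(S)^2-S(e,e)^2$. Therefore
\begin{equation}\label{alg}
 \beta\ge0,\qquad|\Theta|\le C(1+\beta),\qquad
 0<\sigma_2(S)\le\sigma_1(S)\,T(e,e).
\end{equation}
Near $S=I$, the implicit function theorem expresses $\beta$ as a smooth
function of $\Theta^\circ$. By the symmetry and concavity of $f$,
\begin{equation}\label{taylor}
 \beta=\gamma|\Theta^\circ|^2+O(|\Theta^\circ|^3)
 \qquad\text{for a constant }\gamma\ge0 .
\end{equation}
Finally, $U\coloneqq u^{(n-2)/2}$ satisfies
\begin{equation}\label{yamabe}
 -\Delta U+\frac{n(n-2)}4\kappa U
 =\frac{n-2}4(n+\beta)\,U^{\frac{n+2}{n-2}} .
\end{equation}

\section{Bubbling sequences}

We use two known results on \eqref{eq}. Here $D$ denotes the Euclidean
derivative.

\begin{theorem}[Local estimates; {\cite[Theorem~1.10]{Li09}},
{\cite[Theorem~1.20]{LL03}}; see also \cite{GW,Chen}]\label{local}
Let $g_0$ be a smooth metric on $B_2\subset\R^n$, and let $u\le C_0$ be a
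solution. Then $|D\log u|+|D^2\log u|\le C$ on $B_1$, where $C$ depends
only on $n,f,\Gamma,C_0$ and $C^4$ bounds for $g_0$ and $g_0^{-1}$.
\end{theorem}

If $u$ is also bounded below, the Evans--Krylov and Schauder estimates
then control all higher derivatives.

\begin{theorem}[Liouville theorem; {\cite[Theorem~1.3]{LL05}}]\label{liouville}
Every solution on Euclidean $\R^n$ has the form
$2a/(1+a^2|y-y_0|^2)$ with $a>0$ and $y_0\in\R^n$.
\end{theorem}

Set $V(y)\coloneqq(1+|y|^2)/2$.

\begin{definition}
A \emph{bubbling sequence} consists of radii $L_j\to\infty$, Einstein
metrics $g_j$ on $B_{L_j}\subset\R^n$ in normal coordinates at $0$, and
solutions $1/v_j$ for the backgrounds $g_j$, such that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $(g_j)_{ab}(L_j\,\cdot)\to\delta_{ab}$ in $C^m(B_1)$ for every $m$;
\item $v_j\to V$ in $C^\infty_{\rm loc}(\R^n)$;
\item $\inf_j\inf_{B_{L_j}}v_j>0$.
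\end{enumerate}
\end{definition}

By (a), the Einstein constants satisfy $\kappa_jL_j^2\to0$, and
$\dd v_{g_j}=(1+o(1))\,\dd y$.

\begin{lemma}[Extraction]\label{extract}
Let $u_j$ be solutions on relatively compact balls $B_{r_j}(\tilde x_j)$ in
Einstein manifolds $(M_j,g_{0,j})$. Suppose that on these balls
\[
 u_j\le4u_j(\tilde x_j),\qquad r_ju_j(\tilde x_j)\to\infty,\qquad
 r_j^2\sup|\Rm|\to0 .
\]
Along a subsequence there are points $x_j$ and numbers $\lambda_j$, with
$\lambda_ju_j(\tilde x_j)$ a positive constant and
$d(x_j,\tilde x_j)=O(\lambda_j)$, such that
\[
 \Phi_j(y)=\exp_{x_j}(\lambda_jy),\quad
 g_j=\lambda_j^{-2}\Phi_j^*g_{0,j},\quad
 v_j=\frac1{\lambda_j\,u_j\circ\Phi_j},\quad L_j=\frac{r_j}{2\lambda_j}
\]
form a bubbling sequence.
\end{lemma}
\begin{proof}
The interior derivative estimates for Einstein metrics give
$r_j^{m+2}|\nabla^m\Rm|\to0$ on $B_{3r_j/4}(\tilde x_j)$. The exponential
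maps are therefore local diffeomorphisms at this scale, and the
pulled-back metrics become flat. Rescale at $\tilde x_j$ by
$u_j(\tilde x_j)$. By Theorems~\ref{local} and~\ref{liouville}, a
subsequence converges smoothly on compact sets to
$2a/(1+a^2|y-y_0|^2)$. Take
$x_j=\exp_{\tilde x_j}(y_0/u_j(\tilde x_j))$ and
$\lambda_j=1/(au_j(\tilde x_j))$.
\end{proof}

\section{A local Obata estimate}

Fix a bubbling sequence and drop the index $j$. The quantities of
Section~2 now refer to the background $g_j$. Constants $c,C$ depend only
on $n,f,\Gamma$, and $o(1)$ refers to $j\to\infty$. Note that
$\Theta\to0$, $Q\to|y|^2$, and $P\to1$ smoothly on compact sets.

\subsection{The center of the bubble}

\begin{lemma}\label{core}
There is $R_0=R_0(n)\ge2n$ such that
$\int_{B_{R_0}}v^{-n-1}\mathcal D\ge0$ for all large $j$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{moment}
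 \int_{B_{R_0}}V^{1-n}(|y|^2-1)|E|^2\ge-o(1)\int_{B_{R_0}}|E|^2 .
\end{equation}
In \eqref{second} take $\chi=V^{1-n}\zeta^2$. Here $\zeta$ is a standard
nonincreasing cutoff, regarded as a function of $V$, equal to $1$ on
$B_{R_0/2}$ and supported in $B_{R_0}$. Since $\Theta^\circ=2vE$,
\eqref{taylor} and \eqref{dP} give, on $B_{R_0}$,
\[
 |\tau|=o(1)|E|,\qquad|\nabla\tau|=o(1)(|E|+|\nabla E|),\qquad
 E\nabla V=V\nabla P+o(1)|E| .
\]
The function $|\nabla\chi|^2/\chi$ is bounded. So we may replace
$\nabla F$ by $\nabla P$ in \eqref{second}, at the cost of
$o(1)\int(\chi|\nabla E|^2+|E|^2)$. With a prime denoting
$\dd/\dd V$,
\begin{align*}
 (n-1)\chi|\nabla P|^2+E(\nabla\chi,\nabla P)
 &=\bigl((n-1)\chi+V\chi'\bigr)|\nabla P|^2+o(1)|E|^2\\
 &=V^{2-n}(\zeta^2)'|\nabla P|^2+o(1)|E|^2\le o(1)|E|^2 .
\end{align*}
As the curvature of $g_j$ tends to zero, we conclude that
\begin{equation}\label{lapchi}
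 \int|E|^2\Delta_{\R^n}\chi\ge-o(1)\int_{B_{R_0}}|E|^2 .
\end{equation}
Now
\[
 \Delta_{\R^n}V^{1-n}=\tbinom n2V^{-n-1}(|y|^2-1)
 \le\tbinom n2V^{1-n}(|y|^2-1),
\]
because $V-1$ and $|y|^2-1$ have the same sign. On
$B_{R_0}\setminus B_{R_0/2}$ we have $|\Delta_{\R^n}\chi|\le C(n)V^{-n}$.
For $R_0$ large, it follows that
$\Delta_{\R^n}\chi\le\binom n2V^{1-n}(|y|^2-1)$ throughout $B_{R_0}$. Thus
\eqref{lapchi} implies \eqref{moment}.

By \eqref{D} and \eqref{taylor},
\[
 v^{-n-1}\mathcal D
 =4V^{1-n}|E|^2\bigl(1+(n-1)\gamma(|y|^2-1)+o(1)\bigr)
 \qquad\text{on }B_{R_0}.
\]
Since $\gamma\ge0$, the lemma follows from \eqref{moment}.
\end{proof}

\subsection{The tail of the bubble}

For $0<\eta\le1/10$, to be fixed below, let
\[
 \rho=\rho_j\coloneqq
 \sup\{r\le L_j/2:\ |v/V-1|\le\eta\text{ on }B_r\}.
\]
Then $\rho_j\to\infty$. Put $w\coloneqq v-V$, and let $\Sigma$ be the
matrix of $S/(2v)$ in the orthonormal frame $g_j^{-1/2}\partial_a$.

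Apply Theorem~\ref{local} on the balls $B_{|y|/8}(y)$, rescaled to a fixed
size, and interpolate with $|w|\le\eta V$. For $1\le|y|\le\rho/2$ this gives
\begin{equation}\label{tail}
 |D^2w|\le C,\qquad|Dw|\le C\sqrt\eta\,|y|,\qquad
 \sigma_1(S)\le C|y|^2 .
\end{equation}
Hence $Q$ and $|\nabla v|^2$ both equal $(1+O(\sqrt\eta)+o(1))|y|^2$. Since
$S/(2v)=\nabla^2v+(\kappa v-Q/(2v))I$, we also have
\begin{equation}\label{Sigma}
 |\Sigma-D^2w|\le C(\sqrt\eta+|y|^{-2})+o(1).
\end{equation}
We always take $\eta$ small and $j$ large enough that
$Q,|\nabla v|^2\ge\frac12|y|^2$ and $Q\ge v$ for $R_0\le|y|\le\rho/2$.

The next lemma is the only place where the divergence form of
$\sigma_2$ is used on small balls.

\begin{lemma}\label{small}
Let $0<\delta<1$. On a Euclidean ball $B_{10s}$, let $w$ be smooth and let
$\Sigma$ be a continuous field of symmetric matrices with eigenvalues
in $\Gamma_2^+$. Suppose that $|D^2w|\le C_0$, that
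$|\Sigma-D^2w|\le\delta$, and that the mean of $\tr\Sigma$ over $B_{10s}$ is
at most $\delta$. Then
\[
 \int_{B_{5s}}\sigma_2(\Sigma)\le C(n,C_0)\,\delta^{1+\frac1{2n}}s^n .
\]
\end{lemma}
\begin{proof}
Since $|\Sigma|\le\tr\Sigma$, the means of $|D^2w|$ and of
$|D^2w|^{2n}$ are at most $C\delta$. By Morrey's inequality,
$|Dw-\xi|\le C\delta^{1/(2n)}s$ for a constant vector $\xi$. Let $\psi\ge0$ be a
cutoff in $B_{10s}$, equal to $1$ on $B_{5s}$. Testing
\[
 2\sigma_2(D^2w)=\dv\bigl((\Delta w\,I-D^2w)(Dw-\xi)\bigr)
\]
against $\psi$ gives
$|\int\psi\,\sigma_2(D^2w)|\le C\delta^{1+1/(2n)}s^n$. Finally,
$|\sigma_2(\Sigma)-\sigma_2(D^2w)|\le C\delta(\tr\Sigma+\delta)$ and
$\sigma_2(\Sigma)>0$.
\end{proof}

\begin{proposition}[Local Obata estimate]\label{key}
There are $\eta$ and $C$, depending only on $n,f,\Gamma$, such that for
all large $j$
\begin{equation}\label{mean}
 \int_{B_r\setminus B_{r/2}}|\Theta|\le Cr^n
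 \qquad\text{for }1\le r\le\rho/16 .
\end{equation}
\end{proposition}
\begin{proof}
We shall choose, in this order, a large $H\ge1$, a small $\delta\le1/40$,
and then a small $\eta$ and a large $R_1\ge2R_0$. For $r\le2R_1$ the claim
follows from $\Theta\to0$. So let $2R_1\le r\le\rho/16$.

\paragraph{\textbf{Step 1. The flux.}}
Let $\varphi$ be the function of $v$ that equals $1$ for $v\le r^2$,
vanishes for $v\ge(1+1/H)r^2$, and is linear in between. Regard it as a
function on $B_\rho$. It equals $1$ on $B_r$ and is supported in $B_{3r}$.
Since $\Theta-\beta I=(n-1)I-T$, Lemma~\ref{first} gives
\begin{equation}\label{flux}
 \int\varphi v^{-n-1}\mathcal D
 +2\int|\varphi'|v^{-n}T(\nabla v,\nabla v)
 =2(n-1)\int|\varphi'|v^{-n}|\nabla v|^2\le CHr^{-n}.
\end{equation}
On the layer where $\varphi'\ne0$ we have $v|\varphi'|\ge H$. There
\eqref{alg} and \eqref{tail} give $\sigma_2(S)\le CT(\nabla v,\nabla v)$.
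Fix $H$ so large that
\begin{equation}\label{layer}
 \varphi v^{-n-1}\sigma_2(S)\le|\varphi'|v^{-n}T(\nabla v,\nabla v)
 \qquad\text{on this layer.}
\end{equation}

\paragraph{\textbf{Step 2. The sign of the integrand.}}
Let $R_0\le|y|\le3r$, so that $Q\ge2n^2$. By the second formula in
\eqref{D}, $\mathcal D\ge\beta Q-2\sigma_2(S)$. We claim that
\[
 \mathcal D\ge\beta Q\qquad\text{wherever }2\sigma_2(S)\le Q^2/4 .
\]
If $\beta\le Q/2$, the first formula in \eqref{D} gives
$\mathcal D\ge\beta(2Q-2-Q/2)\ge\beta Q$. If $\beta>Q/2$, the second gives
$\mathcal D\ge2\beta Q-Q^2/4\ge\beta Q$. This proves the claim.

Define
\begin{gather*}
 \mathcal B\coloneqq
 \{y\in B_\rho:\ |y|\ge R_0,\ v\le r^2,\ 2\sigma_2(S)>Q^2/4\},\\
 G\coloneqq\int_{|y|\ge R_0}\varphi v^{-n-1}\beta Q .
\end{gather*}
Combining Lemma~\ref{core} with \eqref{flux} and \eqref{layer}, we obtain
\begin{equation}\label{G}
 G\le Cr^{-n}+2\int_{\mathcal B}v^{-n-1}\sigma_2(S).
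\end{equation}

\paragraph{\textbf{Step 3. The set $\mathcal B$.}}
Since $S\to I$ on $B_{R_1}$, the set $\mathcal B$ does not meet $B_{R_1}$
for large $j$. Let $y\in\mathcal B$. Then
$\tr\Sigma(y)\ge Q/(4v)\ge1/4$.

Let $m(s)$ be the mean of $\tr\Sigma$ over the Euclidean ball $B_s(y)$,
for $s\le|y|/4$. By \eqref{Sigma}, \eqref{tail}, and the divergence theorem,
\[
 m(s)\le C\sqrt\eta\,\frac{|y|}s+C(\sqrt\eta+R_1^{-2})+o(1).
\]
Given $\delta$, choose $\eta$ and $R_1$ so that, for large $j$,
$m(s)<\delta$ for $\delta|y|\le s\le|y|/4$ and
$|\Sigma-D^2w|\le\delta$ on $B_{|y|/4}(y)$. There is then a largest
$s_y\in(0,\delta|y|)$ with $m(s_y)=\delta$, and $m(10s_y)\le\delta$.
Lemma~\ref{small} yields
\[
 \int_{B_{5s_y}(y)}\sigma_2(\Sigma)\le C\delta^{1+\frac1{2n}}s_y^n .
\]
On these balls $v$ and $Q$ are comparable to $|y|^2$. Moreover
$\sigma_2(S)=4v^2\sigma_2(\Sigma)$ and $\beta=2v\tr\Sigma-n$. If $\delta R_1^2$ is
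large, the mean of $\beta$ over $B_{s_y}(y)$ is therefore at least
$c\delta|y|^2$. Consequently
\[
 \int_{B_{5s_y}(y)}v^{-n-1}\sigma_2(S)
 \le C\delta^{\frac1{2n}}\int_{B_{s_y}(y)}v^{-n-1}\beta Q .
\]
The ball $B_{s_y}(y)$ lies outside $B_{R_0}$, and $v\le(1+C\delta)r^2$ on
it. So $\varphi\ge1/2$ there, provided $C\delta\le1/(2H)$.

By Vitali's lemma, we can select disjoint balls $B_{s_y}(y)$ whose fivefold
enlargements cover $\mathcal B$. Summing,
\[
 2\int_{\mathcal B}v^{-n-1}\sigma_2(S)\le C\delta^{\frac1{2n}}G\le\tfrac12G
\]
for small $\delta$.

By \eqref{G}, $G\le Cr^{-n}$. On $B_r\setminus B_{r/2}$ we have
$v^{-n-1}Q\ge cr^{-2n}$. Thus $\int_{B_r\setminus B_{r/2}}\beta\le Cr^n$,
and \eqref{mean} follows from \eqref{alg}.
\end{proof}

From now on $\eta$ is fixed as in Proposition~\ref{key}.

\section{The Harnack inequality}

We first show that the tail of the bubble cannot end before the scale $L_j$.

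\begin{lemma}\label{limit}
If $s_j\to\infty$ and $s_j\le\rho_j$, then
$\bar v_j(z)\coloneqq s_j^{-2}v_j(s_jz)$ converges to $|z|^2/2$ in
$C^1_{\rm loc}(B_{1/16}\setminus\{0\})$.
\end{lemma}
\begin{proof}
By \eqref{dP} and \eqref{tail}, $|\nabla P|\le C|\Theta||y|^{-3}$. Let
$p_j(r)$ be the mean of $P$ over the sphere $|y|=r$. Summing
\eqref{mean} over dyadic annuli gives
\[
 |p_j(r)-p_j(r')|\le C(r')^{-2}\qquad(1\le r'\le r\le\rho_j/16).
\]
Since $p_j(r')\to1$ for fixed $r'$, we get $p_j(s_jt)\to1$ for every
$0<t\le1/16$. Also, by \eqref{mean}, both $Z(s_j\,\cdot)$ and the gradient
of $P(s_j\,\cdot)$ are $O(s_j^{-2})$ in
$L^1_{\rm loc}(B_{1/16}\setminus\{0\})$. Hence $P(s_j\,\cdot)\to1$ in
$L^1_{\rm loc}$.

By \eqref{tail}, the $\bar v_j$ are bounded in $C^2_{\rm loc}$. From the
definition of $Z$, every $C^1$ limit $\bar v$ satisfies $D^2\bar v=I$. It also
satisfies $\bar v=O(|z|^2)$ at the origin. So $\bar v=|z|^2/2$.
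\end{proof}

\begin{proposition}[Persistence of the tail]\label{persist}
For every bubbling sequence, $\liminf\rho_j/L_j>0$. Consequently, if
$s_j\to\infty$ and $s_j/L_j\to0$, then
\begin{equation}\label{profile}
 \frac{v_j(s_jz)}{s_j^2}\to\frac{|z|^2}2
 \ \text{ in }C^1(\overline{B_1}\setminus B_{1/2}),\qquad
 \int_{B_1\setminus B_{1/2}}|Z(s_jz)|\,\dd z\le Cs_j^{-2}.
\end{equation}
\end{proposition}
\begin{proof}
Given the first assertion, \eqref{profile} follows from
Lemma~\ref{limit}, applied to $32s_j$, and from \eqref{mean}.

Suppose then that $\rho_j/L_j\to0$ along a subsequence. There are points
$y_j$ with
\begin{equation}\label{deviate}
 |y_j|=\rho_j,\qquad|v_j(y_j)/V(y_j)-1|=\eta .
\end{equation}
Take $s_j=\rho_j$ in Lemma~\ref{limit}, and put
$U_j\coloneqq\bar v_j^{-(n-2)/2}$. The rescaled backgrounds converge
smoothly on compact subsets of $\R^n$ to the Euclidean metric. With
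respect to them, \eqref{yamabe} becomes
\begin{equation}\label{scaled}
 -\Delta U_j+\frac{n(n-2)}4\kappa_j\rho_j^2U_j
 =\frac{n-2}4(n+\beta)\rho_j^{-2}U_j^{\frac{n+2}{n-2}}\ge0 .
\end{equation}

By Lemma~\ref{limit}, $U_j\to U_*\coloneqq(|z|^2/2)^{-(n-2)/2}$ on
$B_{1/16}\setminus\{0\}$. The weak Harnack inequality then bounds $U_j$ in
$L^p_{\rm loc}(\R^n)$ for some $p>1$. Let $U_\infty$ be a weak limit. It is
nonnegative and superharmonic, and it equals $U_*$ near the origin. Since
$U_*$ is harmonic away from $0$ and tends to zero at infinity, the minimum
principle gives $U_\infty\ge U_*$. The strong minimum principle then gives
$U_\infty=U_*$ on $\R^n\setminus\{0\}$.

Testing \eqref{scaled} against a cutoff supported away from $0$, and
returning to the variable $y$, we find
\[
 \int_{\rho_j/3\le|y|\le3\rho_j}v_j^{-(n+2)/2}\longrightarrow0 .
\]
Because $v_j$ is bounded below, the volume $\int v_j^{-n}$ of this
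annulus in the metric $v_j^{-2}g_j$ tends to zero.

We claim that $\rho_j/v_j$ is bounded on $\rho_j/2\le|y|\le2\rho_j$.
Otherwise there are points $y_j'$ there with $\rho_j/v_j(y_j')\to\infty$
along a subsequence. Maximize
$(\rho_j/10-d(\cdot,y'_j))/v_j$ over the ball of radius $\rho_j/10$ about
$y_j'$. Lemma~\ref{extract} applies at the maximum point, with $r_j$ half
its distance to the boundary of that ball. It produces a bubble inside
the annulus, which contradicts the vanishing of the volume.

Theorem~\ref{local} now bounds $D\log U_j$ on $3/4\le|z|\le3/2$. So
$U_j\to U_*$ uniformly there, and $v_j(y_j)/V(y_j)\to1$. This contradicts
\eqref{deviate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By scaling, take $R=1$. If the theorem fails, there are backgrounds
$g_{0,j}$, solutions $u_j$, and points $\bar x_j$ in the unit balls with
$u_j(\bar x_j)m_j\to\infty$. Here $m_j$ is the infimum of $u_j$ over the
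ball of radius $2$. Choose $\theta_j\to0$ so slowly that
$\theta_j^2u_j(\bar x_j)m_j\to\infty$.

Let $\tilde x_j$ maximize $u_j\,(\theta_j-d(\cdot,\bar x_j))^2$ on
$\overline{B_{\theta_j}(\bar x_j)}$, and put
$r_j=(\theta_j-d(\tilde x_j,\bar x_j))/2$. Then
\[
 u_j\le4u_j(\tilde x_j)\ \text{ on }B_{r_j}(\tilde x_j),\qquad
 r_j^2u_j(\tilde x_j)m_j\to\infty .
\]
As $m_j\le u_j(\tilde x_j)$, we have $r_ju_j(\tilde x_j)\to\infty$. Also
$r_j\to0$. Lemma~\ref{extract} gives a bubbling sequence with
$L_j^2\lambda_jm_j\to\infty$ and $\lambda_jm_j$ bounded.

Choose $s_j=o(L_j)$ with $s_j^2\lambda_jm_j\to\infty$; then
$s_j\to\infty$. At a point with $|y|=s_j$, \eqref{profile} gives
\[
 \lambda_jm_j\le\frac1{v_j(y)}=\frac{2+o(1)}{s_j^2},
\]
a contradiction.
\end{proof}

\section{The Weyl tensor and compactness}

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume that $W\not\equiv0$. Let $K'$ be a compact neighborhood of
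$K$, and take $R_*$ small compared with the injectivity radius and
curvature on $K'$.

\paragraph{\textbf{Step 1. Finite vanishing order.}}
By analyticity~\cite{DK} and compactness, there is $N$ such that
$\sum_{m\le N}|\nabla^mW|\ge c>0$ on $K'$. In normal coordinates at
$p\in K'$, the Taylor polynomial of $W$ of degree $N$ has supremum at least
$cs^N$ on $B_s$, while the remainder is $O(s^{N+1})$. Write
$\omega(p,s)\coloneqq\sup_{B_s(p)}|W|$. Norms on polynomials of degree at
most $N$ are equivalent. After decreasing $R_*$, we therefore have the
following two facts.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\omega(p,s')\le C(s'/s)^N\omega(p,s)$ for $0<s\le s'\le3R_*$.
\item If $p_j\in K'$ and $t_j\to0$, the components of
$W(\exp_{p_j}(t_jz))/\omega(p_j,t_j)$ subconverge in $C^1(B_1)$ to a nonzero
polynomial tensor $\mathcal W(z)$.
\end{enumerate}

\paragraph{\textbf{Step 2. A bubble of nearly maximal height.}}
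Suppose that the estimate fails. Then there are $p_j\in K$, $R_j\le R_*$,
solutions $u_j$ on $B_{3R_j}(p_j)$, and $\bar x_j\in B_{R_j}(p_j)$ with
\[
 u_j(\bar x_j)R_j^2\omega_j^{1/2}\to\infty,\qquad
 \omega_j\coloneqq\omega(p_j,R_j).
\]
Since $R_j^2\omega_j$ is bounded, $R_ju_j(\bar x_j)\to\infty$. Choose
$\theta_j\to0$ with $\theta_jR_ju_j(\bar x_j)\to\infty$, and maximize
$u_j\,(\theta_jR_j-d(\cdot,\bar x_j))$. Lemma~\ref{extract} gives a bubble
with center $x_j$ and scale $\lambda_j$ such that
\begin{equation}\label{large}
 d(x_j,\bar x_j)=o(R_j),\qquad\lambda_j\le\frac C{u_j(\bar x_j)},\qquad
 \frac{\omega_jR_j^4}{\lambda_j^2}\to\infty .
\end{equation}

The integral of the right side of \eqref{yamabe} over $B_{\lambda_j}(x_j)$
is at least $c\lambda_j^{(n-2)/2}$. For small $R_*$, the Dirichlet Green
function of the conformal Laplacian on $B_{3R_j/2}(x_j)$ is at least
$cR_j^{2-n}$ when both arguments lie in $B_{R_j}(x_j)$. Hence
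$u_j\ge c\lambda_jR_j^{-2}$ on $B_{R_j}(x_j)$. Theorem~\ref{A} now gives
\[
 u_j\le C/\lambda_j\qquad\text{on }B_{R_j/2}(x_j).
\]
So the rescaled solutions form a bubbling sequence with
$L_j=\varepsilon_jR_j/\lambda_j$, for any $\varepsilon_j\to0$ such that
$L_j\to\infty$.

Using \eqref{large}, choose $\varepsilon_j\to0$ so slowly that
$\varepsilon_j^{2N+8}\omega_jR_j^4/\lambda_j^2\to\infty$, and put
$s_j=\varepsilon_jL_j$. Then $s_j\to\infty$, because $R_j^2\omega_j$ is
bounded. By (a), the Weyl tensor of $g_j$ satisfies
\begin{equation}\label{varpi}
 \varpi_j\coloneqq\sup_{B_{s_j}}|W_{g_j}|
 \ge c\lambda_j^2\varepsilon_j^{2N}\omega_j,
 \qquad\text{so}\qquad\varpi_js_j^4\to\infty .
\end{equation}

\paragraph{\textbf{Step 3. The Codazzi equation.}}
Evaluate \eqref{codazzi} at $y=s_jz$. Multiply by a fixed function
$\psi\in C_c^\infty(B_1\setminus\overline{B_{1/2}})$ and integrate in $z$.
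Move the derivative of $Z$ onto $\psi$. By \eqref{dP} and
\eqref{profile}, the terms containing $Z$ or $\nabla P$ contribute
$O(s_j^{-3})$. By (b) and \eqref{profile}, the Weyl term contributes
\[
 \varpi_js_j\Bigl(\int\psi\,\mathcal W_{abcd}z^d\,\dd z+o(1)\Bigr).
\]
In view of \eqref{varpi}, the last integral vanishes for every $\psi$. Since
$\mathcal W$ is a polynomial, $\mathcal W_{abcd}z^d=0$ on all of $\R^n$.

The Weyl tensor of an Einstein metric satisfies the second Bianchi
identity. In the limit,
\[
 \partial_e\mathcal W_{abcd}+\partial_c\mathcal W_{abde}
 +\partial_d\mathcal W_{abec}=0 .
\]
Contracting with $z^e$ and using $\mathcal W_{abcd}z^d=0$, we obtain
$z^e\partial_e\mathcal W+2\mathcal W=0$. No nonzero polynomial is
homogeneous of degree $-2$. This contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\/]\renewcommand{\qedsymbol}{}\end{proof}
\vspace{-2\baselineskip}
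\begin{proof}[Proof of Theorem~\ref{C}]
\emph{Part \textup{(i)}.}
An Einstein metric with $W\equiv0$ has constant curvature, so
$W\not\equiv0$. By analyticity, $\sup_{B_R(x)}|W|>0$ for every ball. Cover
$K$ by finitely many small balls $B_{R/2}(x)$ with
$B_{3R}(x)\subset\Omega$. Theorem~\ref{B} bounds $u$ on each $B_R(x)$, and
Theorem~\ref{local} then bounds the derivatives of $\log u$ on $K$.

\emph{Part \textup{(ii)}.}
At a minimum of $u$ we have $S\le\kappa u^{-2}I$. So there are no solutions
unless $\kappa>0$. If $g_0$ has constant curvature, then $M$ is a nontrivial
spherical space form, and the assertion is contained
in~\cite[Theorem~1.1]{LL05}.

Otherwise, part~(i) bounds $u$ and the first two derivatives of
$\log u$ on $M$. At a maximum of $u$ we have $S\ge\kappa u^{-2}I$, so
\eqref{eq} gives $\max_Mu\ge\sqrt\kappa$. The gradient bound then bounds
$u$ from below. The Evans--Krylov and Schauder estimates give the bounds
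in $C^m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGY} S.-Y.~A. Chang, M.~J. Gursky, and P.~C. Yang,
\emph{Entire solutions of a fully nonlinear equation}, in Lectures on
Partial Differential Equations, International Press, 2003, 43--60.

\bibitem{CGW1} Chen, Gao, and Wu,
\emph{Existence and optimal compactness for the $\sigma_k$-Yamabe problem},
arXiv:2612.29144.

\bibitem{CGW2} Chen, Gao, and Wu,
\emph{Noncompactness for the $\sigma_k$-Yamabe problem}, arXiv:2612.29985.

\bibitem{Chen} S.-y.~S. Chen,
\emph{Local estimates for some fully nonlinear elliptic equations},
Int. Math. Res. Not. (2005), 3403--3425.

\bibitem{DLW} B. Deng, H. Lu, and J. Wei,
\emph{Blow-up phenomena for the $\sigma_2$-Yamabe equation},
arXiv:2607.11067.

\bibitem{DLWY} B. Deng, H. Lu, J. Wei, and Z. Ye,
\emph{Compactness for the $\sigma_2$-Yamabe problem in dimensions
$5\le n\le26$}, arXiv:2612.38872.

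\bibitem{DK} D. DeTurck and J. Kazdan,
\emph{Some regularity theorems in Riemannian geometry},
Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.

\bibitem{GW} P. Guan and G. Wang,
\emph{Local estimates for a class of fully nonlinear equations arising
from conformal geometry}, Int. Math. Res. Not. (2003), 1413--1432.

\bibitem{GV} M.~J. Gursky and J.~A. Viaclovsky,
\emph{Prescribing symmetric functions of the eigenvalues of the Ricci
tensor}, Ann. of Math. 166 (2007), 475--531.

\bibitem{LL03} A. Li and Y.~Y. Li,
\emph{On some conformally invariant fully nonlinear equations},
Comm. Pure Appl. Math. 56 (2003), 1416--1464.

\bibitem{LL05} A. Li and Y.~Y. Li,
\emph{On some conformally invariant fully nonlinear equations, II.
Liouville, Harnack and Yamabe}, Acta Math. 195 (2005), 117--154.

\bibitem{Li09} Y.~Y. Li,
\emph{Local gradient estimates of solutions to some conformally invariant
fully nonlinear equations}, Comm. Pure Appl. Math. 62 (2009), 1293--1326.

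\bibitem{LN14} Y.~Y. Li and L. Nguyen,
\emph{A compactness theorem for a fully nonlinear Yamabe problem under a
lower Ricci curvature bound}, J. Funct. Anal. 266 (2014), 3741--3771.

\bibitem{LN26} Y.~Y. Li and L. Nguyen,
\emph{Compactness of the solution set of the fully nonlinear Yamabe
problem under a non-vanishing Weyl curvature condition in dimensions
$n\ge6$}, arXiv:2612.21209.

\bibitem{LZ} Y.~Y. Li and L. Zhang,
\emph{A Harnack type inequality for the Yamabe equation in low
dimensions}, Calc. Var. Partial Differential Equations 20 (2004), 133--151.

\bibitem{Obata} M. Obata,
\emph{The conjectures on conformal transformations of Riemannian
manifolds}, J. Differential Geom. 6 (1971), 247--258.

\bibitem{V} J.~A. Viaclovsky,
\emph{Conformal geometry, contact geometry, and the calculus of
variations}, Duke Math. J. 101 (2000), 283--316.

\bibitem{Wu} W. Wu,
\emph{Rigidity, sharp inequalities, and stability for $\sigma_2$-curvature
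by a reference curvature technique}, arXiv:2609.10523.

\end{thebibliography}
\end{document}
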